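\documentclass[a4paper,11pt]{article}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem*{transitivity}{Transitivity Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\III}{\mathrm{III}}

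\begin{document}

\begin{center}
{\LARGE\bf A short proof of the ergodicity\\[4pt] of the relative bicentralizer flow}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give an elementary proof of Marrakchi's theorem describing the fixed points and the eigenvectors of the relative bicentralizer flow of an inclusion $N \subset M$ with expectation, where $N$ is of type $\III_1$. Apart from basic modular theory, it uses only the Connes--St\o rmer transitivity theorem and the resolvent of a bounded positive operator.
\end{abstract}

\section*{Introduction}

Kadison's problem \cite{Ka67} asks whether an irreducible subfactor $N \subset M$ contains a maximal abelian subalgebra of $M$. For subfactors with expectation and with separable preduals, Popa gave a positive answer when $N$ is semifinite \cite{Po81}. Marrakchi extended it to all such $N$, with the possible exception of type $\III_1$ factors with nontrivial bicentralizer \cite{Ma25}. He then settled this last case in \cite{Ma26} by proving that the \emph{relative bicentralizer flow} of Ando, Haagerup, Houdayer and Marrakchi \cite{AHHM18} is ergodic. The purpose of this paper is to give a short proof of that theorem.

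Let us recall the definitions. Let $N \subset M$ be an inclusion of von Neumann algebras with a faithful normal conditional expectation $E_N : M \to N$. Suppose that $N$ is of type $\III_1$, meaning that its continuous core satisfies $\cZ(c(N))=\cZ(N)$, and let $\varphi$ be a faithful normal state on $N$. For $\lambda>0$, call \emph{$\lambda$-sequence} a bounded sequence $(a_n)_n$ in $N$ such that $\|a_n\varphi-\lambda\varphi a_n\| \to 0$. The relative bicentralizer $\rB(N \subset M,\varphi)$ consists of all $x \in M$ such that $[a_n,x] \to 0$ strongly for every $1$-sequence. For such an $x$, the value $\beta^\varphi_\lambda(x)$ of the flow is the unique element of $M$ such that
\[
a_nx-\beta_\lambda^\varphi(x)a_n \to 0 \quad \text{strongly, for every $\lambda$-sequence } (a_n)_n.
\]
See \cite[Theorem A]{AHHM18}, and \cite{Ma25} when $N$ is not a factor.

\begin{letterthm}[{\cite[Theorem C]{Ma26}}] \label{main}
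Let $N \subset M$ and $\varphi$ be as above. Then
\[
\rB(N \subset M,\varphi)^{\beta^\varphi}=N' \cap M.
\]
More generally, given $t \in \R$, the following two conditions on $x \in M$ are equivalent:
\begin{enumerate}[\rm (1)]
\item $x$ belongs to $\rB(N \subset M,\varphi)$ and $\beta^\varphi_\lambda(x)=\lambda^{\ri t}x$ for every $\lambda>0$.
\item $xy=\sigma_t^\varphi(y)x$ for every $y \in N$.
\end{enumerate}
\end{letterthm}

Neither $N$ nor $M$ is assumed to be a factor or to have separable predual. Together with \cite{AHHM18} and \cite{Ma25}, Theorem \ref{main} yields the solution of Kadison's problem for subfactors with expectation.

\begin{lettercor}[\cite{Ma26}] \label{kadison}
Let $N \subset M$ be an irreducible inclusion of factors with expectation and with separable preduals. Then some abelian subalgebra of $N$ is maximal abelian in $M$.
\end{lettercor}

Ergodicity was first proved for $N=M$ in \cite{Ma18}, and then in \cite{Ma25} when $N$ has trivial bicentralizer. The general proof in \cite{Ma26} manipulates singular states on $\B(\rL^2(M))$ and combines three substantial tools: the weak Dixmier property of inclusions with expectation \cite{Ma19}, the decomposition of states into approximate eigenstates \cite{Ma18}, and the ultrapower implementation of binormal states \cite{Ma25}.

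Stronger results, which we do not reprove, have appeared since. Houdayer and Marrakchi solved Connes' bicentralizer problem \cite{HM26}, with the ergodicity of the flow as an input. The relative bicentralizer conjecture, from which Theorem \ref{main} can be recovered, was proved by OpenAI \cite{OAI26} for separable preduals and by Zhou \cite{Zh26} in general. The first proof builds on the two main lemmas of \cite[Section 2]{Ma26}. The second uses Poisson boundaries to establish the weak Dixmier property of $N \subset c(M)$. It then concludes by \cite[Theorem D]{Ma25}, which rests again on the ultrapower implementation of binormal states.

Our proof uses no Dixmier property, no singular state and no ultrapower. It has three steps. Let $x$ be fixed by the flow and put $\xi=\varphi^{1/2}$.
\begin{itemize}
\item By transitivity, a unitary of $M_d(N)$ that almost commutes with $\xi \otimes h$, for a positive diagonal matrix $h$, almost commutes with $x\xi \otimes h$. The estimate does not depend on $d$ or $h$ (Lemma \ref{uniform}).
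\item The compressions to $\rL^2(M)$ of the conjugations by unitaries of the $M_d(N)$ form a semigroup, so the estimate passes to resolvents. As a result, if $\sum_k \|a_k\xi-\mu_k\xi a_k\|^2$ is small, the same sum is small at some vector close to $x\xi$ (Lemma \ref{resolvent}). This is the key point, because \emph{no bound} is required on the number or on the norms of the $a_k \in N$.
\item We cut $y \in N$ into $O(n)$ spectral pieces of width $O(1/n)$. The sum of the squared errors is $O(1/n^2)$, while adding the pieces back by Cauchy--Schwarz costs only a factor $O(n)$. This forces $xy=yx$ (Theorem \ref{fixed}).
\end{itemize}

Several of the ingredients are borrowed. The use of transitivity in the first step follows the construction of the flow in \cite{AHHM18}. The compressions in the second step are modelled on the thermal operations of quantum thermodynamics \cite{JWZGB00}, and the sums of squares are Dirichlet forms in the sense of \cite{Ci97}. The count in the third step is the one behind the Weyl--von Neumann theorem. Narrow spectral bands and iterated estimates also appear in \cite{OAI26}. The closest argument in spirit is that of \cite{Zh26}, which applies the cutoff method for recurrence to a symmetric Markov operator on $c(M)$.

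\tableofcontents

\section{Ergodicity of the relative bicentralizer flow}

We extend $\varphi$ to $M$ by $\varphi=\varphi \circ E_N$, so that $\sigma^\varphi$ leaves $N$ globally invariant and restricts to its modular group. We view $\rL^2(M)$ as an $M$-$M$-bimodule containing $\rL^2(N)$, and we write $\xi=\varphi^{1/2}$ and $\Delta=\Delta_\varphi$. For $a \in M$, we have $J(a\xi)=\xi a^*$ and $\Delta^{1/2}a\xi=\xi a$.

It is well known that a bounded sequence $(a_n)_n$ in $N$ is a $\lambda$-sequence if and only if
\begin{equation} \label{L2}
\|a_n\xi-\lambda^{1/2}\xi a_n\| \to 0.
\end{equation}
Indeed, for $\lambda=1$, the two conditions define unital C*-subalgebras of $\ell^\infty(N)$, and these have the same unitaries by the Powers--St\o rmer inequality \cite{Ha75}. For general $\lambda$, apply this to $a_n \otimes e_{12}$ and to the functional $\lambda\varphi \oplus \varphi$ on $M_2(N)$.

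The type $\III_1$ assumption enters only through proper infiniteness and the following classical result.

\begin{transitivity}[\cite{CS78, HS90}]
If two faithful normal states on a von Neumann algebra of type $\III_1$ agree on the center, then each lies in the norm closure of the unitary orbit of the other.
\end{transitivity}

For factors with separable predual, this is due to Connes and St\o rmer. The general case is contained in the main theorem of Haagerup and St\o rmer. They show that the distance between the unitary orbits of two normal states equals the distance between two associated functionals on the center of the core. In type $\III_1$, these functionals are the restrictions of the states to the center of the algebra.

Until the end of this section, we fix $x \in M$ such that
\begin{equation} \label{hyp}
[a_n,x] \to 0 \text{ strongly, for every $\lambda>0$ and every $\lambda$-sequence } (a_n)_n,
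\end{equation}
and we put $\eta=x\xi$. By \eqref{L2} and \eqref{hyp}, every $\lambda$-sequence satisfies
\begin{equation} \label{eta}
a_n\eta-\lambda^{1/2}\eta a_n=[a_n,x]\xi+x(a_n\xi-\lambda^{1/2}\xi a_n) \to 0.
\end{equation}

We identify $\rL^2(M_d(M))$ with the space of $d \times d$ matrices over $\rL^2(M)$, with the Hilbert--Schmidt norm. Let $\Sigma_d$ be the set of all $h=(h_1,\dots,h_d)$ with $h_i>0$ and $\sum_i h_i^2=1$. Each $h \in \Sigma_d$ defines an isometry
\[
V_h : \rL^2(M) \to \rL^2(M_d(M)), \qquad V_h\zeta=\zeta \otimes h:=\diag(h_1\zeta,\dots,h_d\zeta).
\]

\begin{lem} \label{uniform}
For every $\varepsilon>0$, there exists $C>0$ such that for all $d \geq 1$, all $h \in \Sigma_d$ and all unitaries $u \in M_d(N)$, we have
\[
\|[u,\eta \otimes h]\|^2 \leq \varepsilon+C\,\|[u,\xi \otimes h]\|^2.
\]
\end{lem}
\begin{proof}
There is a constant $C$ that works for $d=1$. Otherwise, we could find unitaries $u_n \in N$ with
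\[
4\|\eta\|^2 \geq \|[u_n,\eta]\|^2>\varepsilon+n\|[u_n,\xi]\|^2,
\]
and they would form a $1$-sequence contradicting \eqref{eta}. We show that the same $C$ works for all $d$ and $h$.

Since $N$ is properly infinite, there is a row $w \in M_{1,d}(N)$ with $ww^*=1$ and $w^*w=1_d$. The vectors $w^*\xi w$ and $\xi \otimes h$ lie in the positive cone of $\rL^2(M_d(N))$. They represent the faithful states $a \mapsto \varphi(waw^*)$ and $a \mapsto \sum_i h_i^2\varphi(a_{ii})$, which agree on the center of $M_d(N)$. By the Transitivity Theorem and the Powers--St\o rmer inequality, we can multiply $w$ on the right by unitaries of $M_d(N)$ to obtain unitary rows $w_n=(v_{1,n},\dots,v_{d,n})$ such that
\[
w_n^*\xi w_n \to \xi \otimes h.
\]
Multiplying on the left by $w_n$, we see that this convergence is equivalent to $\xi v_{i,n}-h_iv_{i,n}\xi \to 0$ for every $i$. Thus $(v_{i,n})_n$ is an $h_i^{-2}$-sequence. By \eqref{eta}, we get $\eta v_{i,n}-h_iv_{i,n}\eta \to 0$ for every $i$, which means that
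\[
w_n^*\eta w_n \to \eta \otimes h.
\]
Therefore, for both $\zeta=\xi$ and $\zeta=\eta$, we have
\[
\|[w_nuw_n^*,\zeta]\|=\|[u,w_n^*\zeta w_n]\| \to \|[u,\zeta \otimes h]\|.
\]
It remains to apply the case $d=1$ to the unitaries $w_nuw_n^* \in N$.
\end{proof}

The next lemma replaces the single unitary by an arbitrary finite family in $N$, at the price of a small perturbation of $\eta$.

\begin{lem} \label{resolvent}
For every $\varepsilon>0$, there exists $\delta>0$ with the following property. If $m \geq 1$, $a_1,\dots,a_m \in N$ and $\mu_1,\dots,\mu_m>0$ satisfy
\[
\sum_k \|a_k\xi-\mu_k\xi a_k\|^2 \leq \delta,
\]
then there exists $\zeta \in \rL^2(M)$ such that
\[
\|\zeta-\eta\|^2+\sum_k \|a_k\zeta-\mu_k\zeta a_k\|^2 \leq \varepsilon.
\]
\end{lem}
\begin{proof}
Take $C$ as in Lemma \ref{uniform} and put $\delta=\varepsilon/(4C)$.

\emph{A semigroup.} For $h \in \Sigma_d$ and a unitary $u \in M_d(N)$, consider the contraction $T_{u,h}=V_h^*\Ad(u)V_h$ of $\rL^2(M)$. Explicitly,
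\[
T_{u,h}\zeta=\sum_{i,j} h_ih_j\,u_{ij}\zeta u_{ij}^*.
\]
This formula shows that $T_{u,h}T_{u',h'}=T_{u'',h''}$, where $h''=(h_ih'_k)_{(i,k)} \in \Sigma_{dd'}$ and $u''$ is the unitary
\[
u''=\Big(\sum_{i,j} u_{ij} \otimes e_{ij} \otimes 1\Big)\Big(\sum_{k,l} u'_{kl} \otimes 1 \otimes e_{kl}\Big) \in M_{dd'}(N).
\]
Hence the norm-closed convex hull $\cS$ of all the $T_{u,h}$ is stable under products, and it contains $1$. Since $\|[u,\zeta \otimes h]\|^2=2\re\langle(1-T_{u,h})\zeta,\zeta\rangle$, Lemma \ref{uniform} gives
\begin{equation} \label{S}
\re\langle(1-T)\eta,\eta\rangle \leq \varepsilon/2+C\re\langle(1-T)\xi,\xi\rangle
\end{equation}
for $T=T_{u,h}$, and therefore for every $T \in \cS$.

\emph{A resolvent.} For each $k$, put
\[
z_k=(1+\mu_k^2)^{1/2}\begin{pmatrix} 0 & a_k \\ a_k^* & 0 \end{pmatrix} \in M_2(N), \qquad h^{(k)}=(1+\mu_k^2)^{-1/2}(\mu_k,1) \in \Sigma_2.
\]
Write $V_k=V_{h^{(k)}}$, and let $D_k$ be the bounded self-adjoint operator $[z_k,\,\cdot\,]$ on $\rL^2(M_2(M))$. Then
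\[
D_kV_k\zeta=\begin{pmatrix} 0 & a_k\zeta-\mu_k\zeta a_k \\ \mu_ka_k^*\zeta-\zeta a_k^* & 0 \end{pmatrix}.
\]
When $\zeta=\xi$, the map $-J$ exchanges the two off-diagonal entries. So the positive operator $K=\sum_k V_k^*D_k^2V_k$ satisfies
\begin{equation} \label{K}
\langle K\xi,\xi\rangle \leq 2\delta \qquad \text{and} \qquad \langle K\zeta,\zeta\rangle \geq \sum_k \|a_k\zeta-\mu_k\zeta a_k\|^2 \quad \text{for all } \zeta.
\end{equation}

We claim that $R=(1+K)^{-1}$ belongs to $\cS$. Since $e^{\ri sD_k}=\Ad(e^{\ri sz_k})$, the operator $T_s=\frac1m\sum_k V_k^*\cos(sD_k)V_k$ belongs to $\cS$ for every $s>0$. With $\kappa=2m/s^2$, we have
\[
\big(1+\kappa(1-T_s)\big)^{-1}=\sum_{j \geq 0} \frac{\kappa^j}{(1+\kappa)^{j+1}}\,T_s^j \in \cS,
\]
because the coefficients are positive and sum to $1$. As $s \to 0$, we have $\kappa(1-T_s) \to K$ in norm, and the claim follows.

Now take $\zeta=R\eta$, so that $\eta-\zeta=K\zeta$. Using \eqref{S} and $1-R \leq K$, we obtain
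\[
\|\eta-\zeta\|^2+\langle K\zeta,\zeta\rangle=\langle(1-R)\eta,\eta\rangle \leq \varepsilon/2+C\langle K\xi,\xi\rangle.
\]
We conclude by \eqref{K}.
\end{proof}

We can now prove the first assertion of Theorem \ref{main}.

\begin{thm} \label{fixed}
Every $x \in M$ that satisfies \eqref{hyp} commutes with $N$. Consequently, $\rB(N \subset M,\varphi)^{\beta^\varphi}=N' \cap M$.
\end{thm}
\begin{proof}
By definition of the flow, its fixed points are exactly the elements that satisfy \eqref{hyp}, and they include $N' \cap M$. So we only have to show that $x$ commutes with every $y \in N$.

If $f(s)=\int_\R g(t)e^{\ri st}\,\rd t$ with $g \in \rL^1(\R)$, then $y_f=\int_\R g(t)\sigma_t^\varphi(y)\,\rd t$ belongs to $N$ and $y_f\xi=f(\log\Delta)y\xi$. This applies to all tent functions, for which $g$ is a modulated Fej\'er kernel. For $f(s)=\max(0,1-|s|/r)$, we have $y_f \to y$ strongly as $r \to \infty$. Hence we may assume that $y\xi=1_{[-r,r]}(\log\Delta)y\xi$ for some integer $r \geq 1$.

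Fix $n \geq 1$. For each of the $m=2rn+1$ integers $k$ with $|k| \leq rn$, put
\[
f_k(s)=\max(0,1-|ns-k|), \qquad y_k=y_{f_k}, \qquad \mu_k=e^{-k/(2n)}.
\]
We have $\sum_k f_k \leq 1$, with equality on $[-r,r]$. Thus $y=\sum_k y_k$, and the element $b_n=\sum_k \mu_ky_k$ satisfies
\begin{equation} \label{b}
\|\xi b_n^*\|=\|b_n\xi\| \leq e^{r/2}\|y\xi\|.
\end{equation}
Moreover, $y_k\xi-\mu_k\xi y_k=(1-\mu_k\Delta^{1/2})f_k(\log\Delta)y\xi$, and on the support of $f_k$ we have $|1-\mu_ke^{s/2}| \leq e^{1/(2n)}-1 \leq 1/n$. Since $\sum_k f_k^2 \leq 1$, it follows that
\[
m\sum_k \|y_k\xi-\mu_k\xi y_k\|^2 \leq \frac{2rn+1}{n^2}\,\|y\xi\|^2 \xrightarrow[n \to \infty]{} 0.
\]
Applying Lemma \ref{resolvent} to $a_k=\sqrt m\,y_k$, we find vectors $\zeta_n \in \rL^2(M)$ such that
\[
\zeta_n \to \eta \qquad \text{and} \qquad m\sum_k \|y_k\zeta_n-\mu_k\zeta_ny_k\|^2 \to 0.
\]
By the Cauchy--Schwarz inequality, the last two displays imply
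\[
\xi b_n \to y\xi \qquad \text{and} \qquad y\zeta_n-\zeta_nb_n \to 0.
\]

Finally, take $a \in M$. By \eqref{b}, we have $\langle(\zeta_n-\eta)b_n,a\xi\rangle=\langle\zeta_n-\eta,a\xi b_n^*\rangle \to 0$. Therefore
\[
\langle yx\xi,a\xi\rangle=\lim_n \langle y\zeta_n,a\xi\rangle=\lim_n \langle\zeta_nb_n,a\xi\rangle=\lim_n \langle x\xi b_n,a\xi\rangle=\langle xy\xi,a\xi\rangle.
\]
As $\xi$ is cyclic and separating for $M$, we get $yx=xy$.
\end{proof}

\section{Eigenvectors of the relative bicentralizer flow}

As in \cite{Ma26}, we reduce eigenvectors to fixed points by enlarging $M$. We use Connes' $2 \times 2$ matrix trick in place of a crossed product.

\begin{thm} \label{eigen}
For every $t \in \R$ and $x \in M$, conditions {\rm (1)} and {\rm (2)} of Theorem \ref{main} are equivalent.
\end{thm}
\begin{proof}
Let $(a_n)_n$ be a $\lambda$-sequence. By \eqref{L2}, we have $(1-(\lambda\Delta)^{1/2})a_n\xi \to 0$. There is a constant $C_t$ such that $|1-s^{\ri t}| \leq C_t|1-s^{1/2}|$ for all $s>0$. Hence $(1-(\lambda\Delta)^{\ri t})a_n\xi \to 0$, that is, $\sigma_t^\varphi(a_n)-\lambda^{-\ri t}a_n \to 0$ strongly.

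By definition, (1) means that $a_nx-\lambda^{\ri t}xa_n \to 0$ strongly for every $\lambda>0$ and every $\lambda$-sequence. So (1) is equivalent to
\begin{equation} \label{twisted}
\sigma_t^\varphi(a_n)x-xa_n \to 0 \text{ strongly, for every $\lambda>0$ and every $\lambda$-sequence } (a_n)_n.
\end{equation}
Clearly (2) implies \eqref{twisted}. Conversely, assume \eqref{twisted} and embed $N$ in $M_2(M)$ by $\iota(y)=\diag(\sigma_t^\varphi(y),y)$. The map
\[
(z_{ij}) \mapsto \tfrac12\,\iota\big(\sigma_{-t}^\varphi(E_N(z_{11}))+E_N(z_{22})\big)
\]
is a faithful normal conditional expectation from $M_2(M)$ onto $\iota(N)$. For $y \in N$, we have
\[
[\iota(y),x \otimes e_{12}]=(\sigma_t^\varphi(y)x-xy) \otimes e_{12}.
\]
Thus $x \otimes e_{12}$ satisfies \eqref{hyp} for the inclusion $\iota(N) \subset M_2(M)$ and the state $\varphi \circ \iota^{-1}$. By Theorem \ref{fixed}, it commutes with $\iota(N)$, which is (2).
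\end{proof}

The proof of Theorem \ref{main} is complete.

\section{Kadison's problem for subfactors with expectation}

We recall how Corollary \ref{kadison} follows, by the reduction to the approximately finite dimensional (AFD) case introduced in \cite{Ma25}.

\begin{proof}[Proof of Corollary \ref{kadison}]
By \cite[Theorem A]{Ma25}, the conclusion holds if $N$ is not of type $\III_1$, or if $N$ is of type $\III_1$ with trivial bicentralizer. Let $N$ be any factor of type $\III_1$. By \cite[Theorem C]{AHHM18}, the equality $\rB(N \subset M,\varphi)^{\beta^\varphi}=N' \cap M$ of Theorem \ref{fixed} provides an AFD type $\III_1$ subfactor with expectation $P \subset N$ such that $P' \cap M=N' \cap M=\C$. The bicentralizer of $P$ is trivial by \cite{Ha87}, so the first case applies to $P \subset M$.
\end{proof}

\begin{rem}
Kadison's property for AFD subalgebras \emph{without} expectation is stated in \cite[Theorem A.(1)]{Ma26}. It is independent of Theorem \ref{main}, and we neither use nor prove it. We have avoided it because Lemma 1.1 of \cite{Ma26}, on which it rests, fails as stated in the June 2026 version.

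That lemma asserts in particular the following: if $P \subset M$ is finite dimensional and $\omega \in M_*$ vanishes on $P' \cap M$, then $\|\omega|_{A' \cap M}\| \leq \frac12\|\omega\|$ for some abelian $A \subset P$. Take $M=M_n(\C) \otimes M_n(\C)$ with $n \geq 2$, and $P=M_n(\C) \otimes 1$. Let $\omega$ have density $p-n^{-2}1$, where $p$ is the projection onto $\C\sum_i e_i \otimes e_i$. Then $\omega$ vanishes on $P' \cap M$ and $\|\omega\|=2(1-n^{-2})$. For every maximal abelian $A \subset P$, the restriction $\omega|_{A' \cap M}$ has density $n^{-1}q-n^{-2}1$, with $q$ a projection of rank $n$. Its norm is therefore $2(1-n^{-1})=\frac{n}{n+1}\|\omega\|$, and shrinking $A$ can only increase this norm.
\end{rem}

\end{document}
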